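\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observ}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{q}{Question}
\newcommand{\df}{\mathrm{def}}

\title{The connectivity of competitively saturated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-connectivity saturation game, Max and Mini alternately add edges to an empty graph on $n$ vertices, and neither may make it $k$-connected. Max wants the final graph to have many edges, and Mini wants it to have few. Hefetz, Krivelevich, Naor and Stojakovi\'c showed that Max can limit the number of missing edges to $O(kn^{3/2})$. We show that the true order is $n$ for every fixed $k$, and we solve the game exactly for every fixed $k\geq 2000$ and large $n$: the score is the extremal number $\binom n2-(n-k)$.
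\end{abstract}

\section{Introduction}
A graph can fail to be $k$-connected for a local reason, a vertex of degree less than $k$, or for a global one, a small cut with many vertices on both sides. When edges arrive at random, only the local reason matters: with high probability, the graph becomes $k$-connected at the moment its minimum degree reaches $k$ \cite{BT}. One might expect this to change when every second edge is chosen by an adversary.

The question is captured by the \emph{$k$-connectivity saturation game} \cite{HKNS}. Two players, Max and Mini, alternately add edges to the empty graph on a set $V$ of $n>k$ vertices. A move is illegal if it makes the graph $k$-connected, and play stops when no legal move remains. The \emph{score} is the final number of edges, which Max maximizes and Mini minimizes. The final graph is a maximal graph which is not $k$-connected. So there is a partition $V=A\cup S\cup B$, with $|S|=k-1$ and $A,B$ nonempty, such that the missing edges are precisely those between $A$ and $B$. We call this the \emph{final partition}. The score is
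\[
\binom n2-|A||B|\leq\binom n2-(n-k),
\]
with equality exactly when one of the two sides is a single vertex.

For $k=1$ the game is solved: under optimal play the smaller side has two vertices once $n$ is large, so Mini keeps Max from the extremal number \cite{CKRW,HKNS}. For general $k$, Hefetz, Krivelevich, Naor and Stojakovi\'c \cite{HKNS} proved that Max can secure a score of $\binom n2-5kn^{3/2}$ for large $n$. This left open both the value of the game and the order of magnitude of the number of missing edges, and we know of no later improvement. We determine the order of magnitude for every $k$:

\begin{theorem}\label{t.linear}
For every $k$ there is a constant $c_k$ such that, for all sufficiently large $n$ and whoever moves first, Max can ensure that one side of the final partition has at most $c_k$ vertices. Hence the score under optimal play is $\binom n2-\Theta(n)$.
\end{theorem}
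For all but finitely many $k$, we determine the value itself:
\begin{theorem}\label{t.exact}
Let $k\geq2000$. For all sufficiently large $n$, and whoever moves first, the score under optimal play is exactly $\binom n2-(n-k)$.
\end{theorem}
\noindent Thus the advantage that Mini enjoys at $k=1$ disappears entirely for large $k$. The two theorems together allow $c_k$ to be replaced by an absolute constant. For $2\leq k<2000$ we do not obtain the exact value.

\smallskip
Our deficit bookkeeping comes from the analysis by Frieze and Pegden \cite{FP} of a game in which the players build a graph with degrees at most $k$. They keep track of the \emph{deficit} of the graph, the amount by which its degrees fall short of $k$. One of their strategies answers each move in the component where it was made, so that all components keep a simple form. The other is played in two rounds, and rests on showing that a large deficit must survive the first. We use a strategy resembling the first for Theorem~\ref{t.linear}, and one resembling the second for Theorem~\ref{t.exact}. The plan of having Max build an expander before any move can be illegal is from \cite{HKNS}. Here the deficit gives him just too little time to build a sufficiently good expander, and the main new point is that Mini cannot exploit this shortfall unless his expander is nearly symmetric.

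\section{Proofs}
We write $G$ for the current graph. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$; a subscript indicates that a graph other than $G$ is meant. Throughout, $k$ is fixed and $n$ is large in terms of $k$.

We first prove Theorem~\ref{t.linear}. Let $m=(2k)^{2^k+4}$, and fix a set $W$ of $m$ vertices. Max opens by playing edges inside $W$ until $W$ is a clique. The opening lasts at most $m^2$ moves in total. Since many vertices are still isolated at its end, no edge is illegal up to that point.

After the opening, Max maintains a subgraph $\Gamma$ of $G-W$, initially without edges. It has maximum degree at most $2k$, and each of its edges has a \emph{label} in $W$. He plays as follows.
\begin{enumerate}
\item Suppose that Mini has just played $uv$, where $u,v\notin W$ and both $u$ and $v$ have degree less than $2k$ in $\Gamma$. Max chooses $w\in W$ which is not the label of any edge of $\Gamma$ having an endpoint within $\Gamma$-distance $2^k$ of $u$ or $v$. There are at most $4(2k)^{2^k+1}<m$ such edges, so this is possible. He adds $uv$ to $\Gamma$ with label $w$, and plays $uw$.
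\item In any other case, or if the edge $uw$ in (1) is already present, he plays any missing edge with an endpoint in $W$. There is one, since otherwise $G$ would be $k$-connected.
\end{enumerate}
Call an edge of $\Gamma$ \emph{answered} if one of its endpoints is adjacent in $G$ to its label. Note that edges of $\Gamma$ which share a vertex have distinct labels. Mini can bring equal labels close together by joining components of $\Gamma$, but a standard argument for edge rankings limits the effect.

\begin{observ}\label{o.rank}
Let $j\leq k$. A connected subgraph of $\Gamma$ whose edges carry at most $j$ distinct labels has at most $2^j$ vertices.
\end{observ}
\begin{proof}
We use induction on the number of edges; the claim is clear if there are none. Delete from the subgraph the edge $uv$ which was added last. This leaves one or two components, each containing $u$ or $v$. By induction each has at most $2^j\leq2^k$ vertices. So when $uv$ was labeled, all of their vertices were within $\Gamma$-distance $2^k$ of $u$ or $v$, and none of their edges has the label of $uv$. They therefore carry at most $j-1$ labels, and by induction again each has at most $2^{j-1}$ vertices.
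\end{proof}

Max follows this strategy until the first moment at which some missing edge $e$ with an endpoint in $W$ is illegal, and plays arbitrarily afterwards. This moment comes after the opening, and no later than the end of the game. Let $G^*$ be the graph at that moment. Then $G^*+e$ is $k$-connected, and every edge of $\Gamma$, except possibly the last, is answered.

Let $A,S,B$ be the final partition. As $W$ is a clique, we may assume that $A\cap W=\emptyset$. The graph $G^*$ has no edges between $A$ and $B$, whereas $(G^*+e)-S$ is connected. Hence $e$ is the only edge joining $A$ to $B$ in that graph, and $G^*[A]$ is connected. Moreover, the label of any answered edge inside $A$ lies in $S$. So these edges carry at most $k-1$ labels in all.

No vertex of $A$ has degree $2k$ in $\Gamma$. Indeed, at least $k+1$ of the $\Gamma$-edges at such a vertex would lie inside $A$, and at least $k$ of these would be answered, with distinct labels. It follows that every edge which Mini played inside $A$ after the opening was added to $\Gamma$. All of Max's edges meet $W$. Thus all but at most $m^2+1$ edges of $G^*[A]$ are answered edges of $\Gamma$. Deleting the exceptions leaves at most $m^2+2$ components, each with at most $2^{k-1}$ vertices by Observation~\ref{o.rank}. We conclude that $|A|\leq(m^2+2)2^{k-1}$, which proves Theorem~\ref{t.linear}.\qed

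\bigskip
For the rest of this section let $k\geq2000$. Call a set $X$ \emph{thin} if $|N(X)|<k$. The smaller side of the final partition is thin throughout the game. So to prove Theorem~\ref{t.exact}, it suffices for Max to reach a position in which
\begin{equation}\label{e.goal}
\text{no set $X$ with }2\leq|X|\leq(n-k+1)/2\text{ is thin.}
\end{equation}

Let $\df(v)=\max\{0,k-\deg v\}$, and let $D=\sum_v\df(v)$ be the total deficit. A graph with $D>0$ is not $k$-connected, and each move lowers $D$ by at most $2$. The deficit therefore measures how long Max may play as he pleases:

\begin{observ}\label{o.time}
If it is Max's turn and $D>4t$, then he can legally play the missing edges of any prescribed set of $t$ edges. He thereby reaches a turn of his at which all of them are present and $D$ has dropped by at most $4t$.\qed
\end{observ}

Initially $D=kn$, so Max has time to build a graph of average degree just below $k/2$. In such a graph two vertices have just fewer than $k$ neighbors between them, so this does not quite give \eqref{e.goal}. We let him stop slightly earlier and then concentrate on the pairs which are still thin. Choose $r\in\{20,21,22,23\}$ so that
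\[
d=(k-r)/2
\]
is an even integer. We will repeatedly use that in a graph of girth at least $5$, two vertices $u,v$ have at most one common neighbor, and $|N(\{u,v\})|\geq\deg u+\deg v-2$. The proof rests on two lemmas.

\begin{lemma}\label{l.F}
There is a $d$-regular graph $F$ on $V$, of girth at least $5$, with the following properties.
\begin{enumerate}
\item[(a)] Every $X$ with $3\leq|X|\leq(n-k+1)/2$ has $|N_F(X)|\geq k$.
\item[(b)] For every $U\subseteq V$ and every fixed-point-free involution $\sigma$ of $U$, there are fewer than $dn/12$ unordered pairs $\{e,\sigma e\}$ consisting of two distinct edges of $F[U]$.
\end{enumerate}
\end{lemma}

Fix such a graph $F$. Call a vertex \emph{low} if its deficit exceeds $k/5$.

\begin{lemma}\label{l.twins}
Suppose that $G\supseteq F$ and $D<(r+4)n$. Let $U$ be the union of all thin pairs which contain no low vertex. Then $|U|<3n/4$.
\end{lemma}

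Given the lemmas, Max plays in two rounds. In the first he builds $F$. At his first turn $D\geq kn-2$, and $4e(F)=(k-r)n$. By Observation~\ref{o.time}, he reaches a turn at which $G\supseteq F$ and
\begin{equation}\label{e.left}
D\geq rn-2.
\end{equation}
By Lemma~\ref{l.F}(a), only pairs can now violate \eqref{e.goal}. In what follows, $D$, the set $L$ of low vertices, and the set $U$ of Lemma~\ref{l.twins} all refer to this position.

Let $h=\lceil r/2\rceil+1$, so that $r+2\leq2h\leq r+3$. Max assigns a \emph{demand} $b(v)$ to each vertex. If $D\geq(r+4)n$, he sets $b(v)=h$ for all $v$. Otherwise he sets $b(v)=2h$ on $L$, $b(v)=h$ on $U$, and $b(v)=0$ elsewhere. In either case every thin pair $\{u,v\}$ has $b(u)+b(v)\geq2h$.

He now plans a set $F'$ of further edges such that $F\cup F'$ has girth at least $5$ and each $v$ has degree at least $d+b(v)$ in it. To find $F'$, repeatedly join two vertices whose demands are unmet and whose distance in the current graph $F\cup F'$ is at least $4$. Degrees stay below $k$ in this process. So when it stops, the vertices with unmet demand lie in a single ball of radius $3$, and their total demand is $O_k(1)$. Meet each remaining unit of demand by an edge to any vertex at distance at least $4$; one exists since the degrees remain $O_k(1)$. We obtain
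\[
4|F'|\leq2\sum_vb(v)+O_k(1).
\]

We claim that $4|F'|<D$. If $D\geq(r+4)n$, this is immediate from $2hn\leq(r+3)n$. Otherwise $|L|\leq5D/k$, and Lemma~\ref{l.twins} and \eqref{e.left} give
\begin{align*}
2\sum_vb(v)&\leq(r+3)|U|+2(r+3)|L|\\
&\leq\frac34\cdot\frac{23}{20}\,rn+\frac{260}{k}D\\
&\leq0.8625(D+2)+0.13D.
\end{align*}
Since $0.8625+0.13<1$ and $D\geq rn-2$, the claim follows for large $n$.

By Observation~\ref{o.time}, Max can play all of $F'$ in his second round. Each pair $\{u,v\}$ which was thin after the first round then has
\[
|N(\{u,v\})|\geq2d+b(u)+b(v)-2\geq2d+r=k.
\]
Adding edges never makes a set thin, so \eqref{e.goal} holds. This proves Theorem~\ref{t.exact}.\qed

\smallskip
It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{l.F}]
Generate $F$ from the configuration model: give each vertex $d$ points, and match the $dn$ points uniformly at random. We use two known facts, for fixed $d$ and $n\to\infty$. First, with probability bounded away from zero the result is a simple graph of girth at least $5$, and conditioned on being simple it is a uniformly random $d$-regular graph \cite{Bol}. Second, with probability tending to $1$, all eigenvalues of a uniformly random $d$-regular graph other than the largest have absolute value at most $2\sqrt{d-1}+1$ \cite{Fri}. For our $d$ this is less than $d/4$. It therefore suffices to show that (b) holds with probability tending to $1$, and that (a) follows from the bounds on the girth and the eigenvalues.

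For (b), let $t=\lceil dn/12\rceil$. There are at most $n^n$ choices of $U$ and $\sigma$, and then at most $\binom{n^2}{t}$ choices of $t$ pairs $\{e,\sigma e\}$ with $e\neq\sigma e$. Such a choice specifies $2t$ distinct pairs of vertices. Since $4t\leq dn/2$, the probability that all of them are edges is at most
\[
\prod_{i=0}^{2t-1}\frac{d^2}{dn-2i-1}\leq\Big(\frac{2d}{n}\Big)^{2t}.
\]
Using $\binom{n^2}{t}\leq(3n^2/t)^t$, we see that (b) fails with probability at most
\[
n^n\Big(\frac{12d^2}{t}\Big)^t\leq n^n\Big(\frac{144d}{n}\Big)^t.
\]
This tends to $0$ because $t\geq2n$.

For (a), suppose that $3\leq|X|\leq(n-k+1)/2$ and $|N_F(X)|<k$. Let $Z=V\setminus(X\cup N_F(X))$, so that $|Z|\geq n/3$ and $n-|Z|\leq|X|+k$. Let $M$ be the adjacency matrix of $F$, and let $x$ and $z$ be the components of the indicator vectors of $X$ and $Z$ orthogonal to the all-ones vector. There are no edges of $F$ between $X$ and $Z$, so
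\[
\frac{d|X||Z|}{n}=|x^{\mathsf T}Mz|\leq\frac d4\sqrt{|X|\Big(1-\frac{|X|}n\Big)|Z|\Big(1-\frac{|Z|}n\Big)}.
\]
Squaring gives $16|X||Z|\leq n(|X|+k)$. Hence $16|X|\leq3(|X|+k)$, and $|X|<k/4$. But by the girth condition, any three vertices of $X$ have at least $3d-3$ distinct neighbors in $F$. So
\[
|N_F(X)|\geq3d-3-|X|>k,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.twins}]
Let $\{u,v\}$ be a thin pair, and let $Y=N(\{u,v\})\cup\{v\}$. Then $N(u)\subseteq Y$ and $|Y|\leq k$. In particular $\deg u\leq k$, and at most $\df(u)$ vertices of $Y$ are nonadjacent to $u$. Also, $Y$ contains $(N_F(u)\cup N_F(v))\setminus\{u,v\}$, a set of size at least $2d-2=k-r-2$. This gives two facts:
\begin{enumerate}
\item[(i)] all but at most $\df(u)+1$ vertices of $N_F(v)$ are adjacent to $u$ in $G$;
\item[(ii)] all but at most $r+2$ neighbors of $u$ in $G$ lie in $N_F(u)\cup N_F(v)$.
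\end{enumerate}
(The extra $1$ in (i) allows for $u$ itself.)

A vertex $u$ which is not low lies in at most one thin pair. For if $\{u,v\}$ and $\{u,v'\}$ were both thin, then (i) and the girth condition would give
\[
\deg u\geq3d-3-2(k/5+1)>k.
\]
Thus the pairs which make up $U$ are disjoint. Let $\sigma$ be the involution of $U$ which swaps the two vertices of each pair. We show that if $U$ is large, then $\sigma$ maps many edges of $F$ to edges of $F$.

Consider the $d|U|$ ordered pairs $(u,q)$ with $u\in U$ and $q\in N_F(\sigma u)$. We discard, in turn, those of the following four kinds.
\begin{enumerate}
\item $q\notin U$. Each such $q$ has $d$ neighbors in $F$ and $\sigma$ is injective, so there are at most $d(n-|U|)$ of these.
\item $q$ is not adjacent to $u$ in $G$; this includes the case $q=u$. By (i), there are at most $D+n<(r+5)n$ of these.
\item $u\notin N_F(q)\cup N_F(\sigma q)$. By (ii) applied to the thin pair $\{q,\sigma q\}$, there are at most $(r+2)n$ of these.
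\item $u\in N_F(q)$. Here $q$ is a common neighbor of $u$ and $\sigma u$ in $F$, so there are at most $n$ of these.
\end{enumerate}
For each remaining pair we have $q\in U$, $q\neq u$ and $u\in N_F(\sigma q)$. So $e=\{\sigma u,q\}$ and $\sigma e=\{u,\sigma q\}$ are distinct edges of $F[U]$. A given unordered pair $\{e,\sigma e\}$ arises in this way from at most four pairs $(u,q)$. By Lemma~\ref{l.F}(b),
\[
d(2|U|-n)-(2r+8)n<\frac{dn}3.
\]
Finally $2r+8\leq54\leq d/6$, so $2|U|-n<n/2$, as required.
\end{proof}

\section{Discussion}
The proof of Theorem~\ref{t.exact} gives the adversarial hitting time theorem suggested in the introduction. Max reaches \eqref{e.goal} while the deficit is still positive, and a graph satisfying \eqref{e.goal} with minimum degree at least $k$ is $k$-connected. So for $k\geq2000$, a player who chooses every second edge can ensure that the graph becomes $k$-connected exactly when its minimum degree reaches $k$. In particular, Theorem~\ref{t.exact} also holds for the saturation game of any increasing property which follows from $k$-connectivity and implies minimum degree at least $k$, such as $k$-edge-connectivity.

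We have not tried to optimize the constant $2000$. Some lower bound on $k$ is necessary, as the case $k=1$ shows.
\begin{q}
Is the score equal to $\binom n2-(n-k)$ for every $k\geq2$ and all large $n$?
\end{q}
\noindent For $k=2$ or $3$, Observation~\ref{o.time} does not give Max the time to build even a spanning tree. He would have to make use of Mini's edges, as he does in the proof of Theorem~\ref{t.linear}.

The same difficulty arises when the players must avoid a Hamilton cycle, since that property requires a minimum degree of only $2$. Hefetz, Krivelevich, Naor and Stojakovi\'c \cite{HKNS} conjectured a positive answer to the following question, which our arguments do not settle.
\begin{q}
Can Max ensure a score of order $n^2$ in the saturation game for Hamiltonicity?
\end{q}

\end{document}
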